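\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact free energy of long-lived quasi-0D states in the 1D hard sphere system:\\ a crossover density set by the lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle of the one-dimensional (1D) hard sphere (HS) fluid is in a quasi-0D state while its center stays in a cavity of length $\xi$. Such states have been proposed to emerge above the volume fraction $e/(1+e)$. We derive, from Brownian dynamics with diffusion constant $D$, the free energy $F$ of a quasi-0D state of lifetime $t$, defined as minus the logarithm of its probability. Matching bounds give the leading term exactly, uniformly up to close packing, together with the full crossover function. The crossover lies at $\phi_c/(1-\phi_c)=(8\kappa^2Dt/\xi^8)^{1/6}$, where $\kappa$ is a small-ball constant of fractional Brownian motion. At every fixed density, $F\simeq(9\kappa D^2t^2\ln t/\xi^4)^{1/3}$, and the fluid at the cavity approaches close packing.
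\end{abstract}

\maketitle

\section{Introduction}

The 1D HS fluid has no equilibrium phase transition \cite{tonks}. Several entropic criteria nevertheless suggest solidlike behavior at volume fractions $\phi$ between about $0.7$ and $0.83$ \cite{giaquinta}. Frusawa \cite{frusawa} attributed this behavior to self-generated pinning, modeled by a quasi-0D particle whose center is confined to a length $\xi$. The cavity free energy $-\ln\xi$ at $\xi=1$ equals the fluid value $\ln[\phi/(1-\phi)]-1$ at $\phi=e/(1+e)=0.731\cdots$, close to the car parking density $0.747\cdots$ \cite{renyi}. That comparison assumes that the pinned state is thermodynamically definable, and it leaves the dynamical theory open.

Much is known about the motion of a tagged particle. Its scaling limit is fractional Brownian motion (FBM) of index $1/4$ \cite{harris,dgl}. The large deviations of its displacement are known at one time \cite{kms,hegde} and at finitely many times \cite{sadhu}. Pinning is invisible at these scales, because a trajectory that stays at the origin has zero large-deviation cost. The small-ball law of FBM \cite{lilinde} would suggest that the pinning probability decays exponentially in time.

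First-passage studies have compared the tagged particle with FBM by simulation \cite{sanders}, and have solved files in an interval with absorbing ends \cite{ryabov,lapolla}. Biasing the activity of the whole system is known to produce dense clusters \cite{thompson}. To our knowledge, however, even the order of decay has not been determined for the probability that one particle of an infinite file pins itself.

\section{Our approach to the quasi-0D state}

Consider Brownian HSs of unit diameter in equilibrium. The gaps are independent and exponential with mean $1/\rho$, where $\rho=\phi/(1-\phi)$. We tag one HS and draw an interval of length $\xi$ in which its center is initially uniform, as in the cavity of Ref.~\cite{frusawa}. The interval exerts no force.

Let $S$ be the probability that the center stays in the interval up to time $t$. As in the thermodynamics of trajectories \cite{thompson}, we call $F=-\ln S$ the free energy of this state. It depends only on
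\begin{equation}
\nu=\rho\xi,\qquad T=2Dt/\xi^2 .
\end{equation}
We shall prove that, as $T/\nu^2\to\infty$, uniformly in $\nu\ge\nu_0$ for any $\nu_0>0$,
\begin{equation}
F=[1+o(1)]\,\frac{\kappa T}{\nu^2}\,\Gamma(z),\qquad z=\frac{2\kappa\sqrt T}{\nu^3}.
\label{main}
\end{equation}
The constant $\kappa$ is defined in eq.~(\ref{small}). The crossover function is
\begin{equation}
\Gamma(z)=\int_0^1\frac{3-2/A(s)}{A(s)^2A(1-s)^2}\,ds,
\label{Gamma}
\end{equation}
where $A$ is the unique positive continuous solution of
\begin{equation}
A(s)=1+z\int_0^s\frac{dr}{\sqrt{2\pi(s-r)}\,A(r)^2A(1-r)^3}.
\label{abel}
\end{equation}

The argument runs as follows.
(i) We map the HSs to independent particles and collect the Gaussian estimates that we need.
(ii) We prove a local criterion, which shows that pinning is costly unless the local density is high.
(iii) We obtain lower and upper bounds on $F$.
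(iv) We show that the bounds coincide, which gives eq.~(\ref{main}) and the crossover density.
(v) We find the density at the cavity and compare it with that of parked cars.

Below, $c$ and $C$ are positive constants that may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$, and $a\simeq b$ for $a/b\to1$.

\section{Setting up a dual system}

\subsection{Independent particles}

Number the centers $x_j$ in order, with the tagged one at $j=0$. The coordinates $x_j-j$ move as the ordered trajectories of independent Brownian particles \cite{harris}. We measure length in units of $\xi$ and time in units of $\xi^2/2D$. The dual system then consists of standard Brownian motions $B_i$, with kernel $p_s(x)=e^{-x^2/2s}/\sqrt{2\pi s}$. They start from a Poisson process of density $\nu$, plus one point uniform in $I=(-1/2,1/2)$.

We call an ordered trajectory \emph{pinned} if it stays in $I$. Let $\mathcal N(s)$ be the number of particles in $I$, and $J(s)$ the net number that have crossed its left end rightward. If the trajectory initially has rank $r_0$ within $I$, pinning implies
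\begin{equation}
1\le r_0+J(s)\le\mathcal N(s)
\label{rank}
\end{equation}
at all times. Only paths that touch the closure of $I$ affect pinning. By the Mecke formula, $\nu S$ is the mean number of pinned trajectories in the Poisson system without the added point. Therefore
\begin{equation}
\nu S\ge P(\text{the Poisson system has a pinned trajectory}).
\label{mecke}
\end{equation}

\subsection{Coarse-graining}

Let $Z$ be the FBM with $Z(0)=0$ and $E[Z(s)-Z(s')]^2=\sqrt{2|s-s'|/\pi}$. With $W$ a space-time white noise, put
\[
Y(s)=\int_0^s\!\!\int p_{s-r}(y)\,W(dr\,dy).
\]
We use four known results.

(a) The probability that a centered Gaussian process lies in a symmetric convex set does not increase under a shift, or under an increase of the covariance \cite{anderson}.

(b) At unit density, the tagged displacement at time $a^4s$, divided by $a$, converges in law to $Z(s)$ as $a\to\infty$, in the uniform topology on bounded time intervals \cite{harris,dgl}.

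(c) For the standard FBM $Z_0=(\pi/2)^{1/4}Z$, the limit $\lambda=-\lim_{r\to0}r^4\ln P(\sup_{[0,1]}|Z_0|\le r)$ exists in $(0,\infty)$ \cite{lilinde}.

(d) In law, $Z=Y+Y'$, where $Y'$ is an independent Gaussian process that is self-similar with index $1/4$ \cite{lei}. It satisfies $P(\sup_{[0,1]}|Y'|\le r)\ge c\,e^{-C/r}$ \cite{kkm}.

Write $R_K(X)=\sup_{[0,K]}X-\inf_{[0,K]}X$. For $X=Z$ and for $X=Y$ we have
\begin{equation}
\lim_{K\to\infty}\frac{-\ln P[R_K(X)\le b]}{K}=\frac{\kappa}{b^4},\qquad\kappa\equiv\frac{32\lambda}{\pi}.
\label{small}
\end{equation}
Indeed, $\sup|Z|\le b/2$ implies $R_K(Z)\le b$. Conversely, a path from $0$ with range at most $b$ stays within $(1+\epsilon)b/2$ of one of $O(1/\epsilon)$ constants. Thus (a), (c) and scaling settle the case $X=Z$. For $X=Y$ we argue as in Ref.~\cite{kkm}:
\[
P[R_K(Z)\le b]\le P[R_K(Y)\le b]\le\frac{P[R_K(Z)\le b+\epsilon]}{P[R_K(Y')\le\epsilon]},
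\]
and the denominator is $e^{-O(K^{1/4})}$ by (d).

Define
\begin{equation}
c_0=\min_{m>0}\left(m+\frac{\kappa}{m^2}\right)=\frac32(2\kappa)^{1/3}.
\label{c0}
\end{equation}
Let $Y_\sigma$ be obtained from $Y$ by multiplying the noise by $[p_{\sigma+r}(y)/p_\sigma(0)]^{1/2}$. Given $\epsilon>0$, there are $K$ and $\sigma_0\ge1$ such that
\begin{equation}
P[R_K(Y_\sigma)\le b]\le e^{-K[\min(\kappa/b^4,\,c_0)-\epsilon]}
\label{uniform}
\end{equation}
for all $b>0$ and $\sigma\ge\sigma_0$. By monotonicity it suffices to check finitely many $b$, with $\epsilon/2$ in place of $\epsilon$. For these we first choose $K$ by eq.~(\ref{small}). Since $Y_\sigma(s)\to Y(s)$ in $L^2$, we have $\limsup_{\sigma\to\infty}P[R_K(Y_\sigma)\le b]\le P[R_K(Y)\le b]$, which provides $\sigma_0$. We enlarge it so that $\sigma_0/(\sigma_0+K)\ge(1-\epsilon)^2$.

\section{Local criterion}

Start the particles from an arbitrary locally finite configuration, and run them for a block of time $\tau=Lu^2$. Reweight each path by the normalized factor $H(B_i(\tau))/EH(B_i(\tau))$, where $\ln H$ has Lipschitz constant at most $C_0u^{-3}$. Call the resulting product law $Q$. Let $\ell=\sum_i\int_0^\tau\delta(B_i(s))\,ds$ be the total local time at the origin.

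\emph{For every $\epsilon>0$ there is an $L$ such that, for every $C_0$ and all large $u$,}
\begin{equation}
Q(\mathrm{pin})\,\exp(-u^{-3}E_Q\ell)\le e^{-(c_0-\epsilon)L},
\label{criterion}
\end{equation}
\emph{uniformly in the configuration, the tagged trajectory and $H$.}

To prove this, we fix a large $L$ and bound the upper limit of the left side along an arbitrary sequence with $u\to\infty$. We may pass to subsequences, and an error $O(\epsilon)$ in place of $\epsilon$ suffices.

\subsection{Mean density}

In this section we rescale length by $u$ and time by $u^2$, and put $\mu_u=u^{-2}\sum_i\delta_{B_i(0)}$. Under $Q$, the path up to time $s$ of a particle started at $x$ has density $(p_{L-s}*H)(B(s))/(p_L*H)(x)$ relative to Wiener measure. The logarithm of this density is bounded in modulus by
\begin{equation}
C_0u^{-2}\bigl(|B(s)-x|+C\sqrt L\bigr).
\label{drift}
\end{equation}
If $q_s$ is the transition density from time $0$, then
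\[
u^{-3}E_Q\ell=\int\mu_u(dx)\int_0^Lq_s(x,0)\,ds .
\]
We may assume that this is at most $c_0L$, since otherwise eq.~(\ref{criterion}) is trivial.

By eq.~(\ref{drift}), $\int e^{-x^2/(2L-1)}d\mu_u$ is then bounded. Along a subsequence, $\mu_u$ converges vaguely to a measure $\mu$. Integrals of locally uniformly convergent continuous functions that are $O(e^{-x^2/(2L-2)+C|x|})$ also converge. This covers all the means and covariances used below at times $1\le s\le L-1$.

Put $m(s,y)=(p_s*\mu)(y)$ and $m(s)=m(s,0)$. Fatou's lemma gives
\begin{equation}
\int_0^Lm(s)\,ds\le\liminf u^{-3}E_Q\ell\le c_0L .
\label{fatou}
\end{equation}
The function $G(s)=\sqrt s\,m(s)$ is nondecreasing. Integrating over $[L-1,L]$ therefore shows that $G\le c_0L^{3/2}$ on $[1,L-1]$.

\subsection{Dilute surroundings}

Let $m_u=E_Q\mathcal N(1)/u$ and $v_u=\mathrm{Var}_QJ(1)/u^2$. For large $u$, with constants independent of $L$,
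\[
m_u\le C\int e^{-x^2/2+C|x|}d\mu_u,\qquad v_u\ge c\int e^{-x^2/2-C|x|}d\mu_u .
\]
Since $3/8+1/16<1/2$, H\"older's inequality gives
\[
m_u\le Cv_u^{3/4}\Bigl(\int e^{-x^2/4}d\mu_u\Bigr)^{1/4}\le Cv_u^{3/4}L^{3/8}.
\]
Here we used that the last integral tends to $\sqrt{4\pi}\,m(2)$.

The current $J(1)$ is a sum of independent signed Bernoulli variables. By the Berry--Esseen bound, each of its values has probability at most $C/(u\sqrt{v_u})$. Apply eq.~(\ref{rank}), and distinguish whether or not $\mathcal N(1)>um_u/\delta$. This gives
\[
Q(\mathrm{pin})\le\delta+\frac{Cm_u}{\delta\sqrt{v_u}}.
\]
Optimizing over $\delta$, we find $\limsup Q(\mathrm{pin})\le CL^{1/8}m(1)^{1/6}$. For large $L$, this proves eq.~(\ref{criterion}) when $m(1)\le e^{-7c_0L}$. We may thus assume that
\begin{equation}
e^{-7c_0L}\le G(s)\le c_0L^{3/2}\qquad(1\le s\le L-1).
\label{Grange}
\end{equation}

\subsection{Dense surroundings}

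At finitely many times in $[1,L-1]$, $\mathcal N(s)/u\to m(s)$ in probability, because its variance is $O(1/u)$. By Lindeberg's theorem, $(J-E_QJ)/u$ tends to a Gaussian vector with covariance $\int\mu(dx)\,\mathrm{Cov}_x(1_{B(s)>0},1_{B(s')>0})$. It\^o's formula gives $1_{B(s)>0}=\mathrm{const}+\int_0^sp_{s-r}(B(r))\,dB(r)$, so the limit has the law of
\[
Z_\mu(s)=\int_0^s\!\!\int p_{s-r}(y)\sqrt{m(r,y)}\,W(dr\,dy).
\]

Equation (\ref{rank}) implies $|J(s)-J(s')|\le\max\{\mathcal N(s),\mathcal N(s')\}$. Couple the centered currents to their limit, enlarge these bounds slightly, and remove the shift $E_QJ/u$ by (a). Then let the enlargement vanish and the set of times become dense. We obtain
\begin{equation}
\limsup Q(\mathrm{pin})\le P\bigl[\,|Z_\mu(s)-Z_\mu(s')|\le\max\{m(s),m(s')\}\text{ on }[1,L-1]\,\bigr].
\label{gauss}
\end{equation}

Cut $[\sigma_0,L-1]$ into intervals $[s_j,s_j+K]$, discarding a remainder. Set $m_j=m(s_j)$ and $\chi_j=G(s_j+K)/G(s_j)\ge1$. On the $j$-th interval,
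\[
(1-\epsilon)m_j\le m(s)\le\chi_jm_j .
\]
Only the even part of $m(r,\cdot)$ enters the covariance of $Z_\mu$. Because $\cosh\ge1$ and $G$ is nondecreasing,
\[
\frac{m(s_j+r,y)+m(s_j+r,-y)}2\ge m(s_j+r)\,e^{-y^2/2(s_j+r)}\ge m_j\,\frac{p_{s_j+r}(y)}{p_{s_j}(0)} .
\]
Condition on the noise before $s_j$. By (a), the constraints within the $j$-th interval have conditional probability at most $P[R_K(Y_{s_j})\le\chi_j\sqrt{m_j}]$. Equations (\ref{uniform}), (\ref{fatou}) and (\ref{gauss}) now bound the upper limit of the left side of eq.~(\ref{criterion}) by $\exp(-K\sum_je_j)$, where
\[
e_j=\min\Bigl(\frac{\kappa}{\chi_j^4m_j^2},\,c_0\Bigr)+(1-\epsilon)m_j-\epsilon\ge-\epsilon .
\]

If $\chi_j\le1+\epsilon$, eq.~(\ref{c0}) gives $e_j\ge c_0-O(\epsilon)$. The same bound holds for large $L$ if $m_j\le1/L$ and $\chi_j\le L^{1/4}$. Few other intervals exist. By eq.~(\ref{Grange}) and the monotonicity of $G$, only $O(L/\ln L)$ intervals have $\chi_j>L^{1/4}$, and only $O(\epsilon^{-1}\ln L)$ have both $m_j>1/L$ and $\chi_j>1+\epsilon$. Hence $K\sum_je_j\ge[c_0-O(\epsilon)]L$ for an $L$ that depends only on $\epsilon$. This proves eq.~(\ref{criterion}).

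\section{Free energy}

\subsection{Lower bound}

We apply a field $\theta(s)=\theta_0w(s/T)$ conjugate to the local time at the origin; constant fields were studied in Ref.~\cite{burenev}. Here $w$ is a fixed positive continuous function on $[0,1]$, while $\theta_0\to0$ and $\theta_0^{2/3}T\to\infty$. For one particle started from $x$ at time $s$, define
\[
h(s,x)=E\exp\int_s^T\theta(r)\,\delta(B(r))\,dr,\qquad\Lambda=\int[h(0,x)-1]\,dx .
\]
By L\'evy's theorem, its local time can be realized as $(B^*-|x|)_+$, where $B^*$ is the running maximum of a Brownian motion from $0$. Hence $\ln h(s,\cdot)$ has Lipschitz constant at most $\max\theta$, and $1\le h\le2e^{T\max\theta^2/2}$.

Let $\Pi_s=\prod_ih(s,B_i(s))$. For a block starting at $s$, choose $u^{-3}=(1-\epsilon)\theta(s)$ and $H=h(s+\tau,\cdot)$. Since $\tau=o(T)$, we have $\theta\ge u^{-3}$ throughout the block. The Markov property, Jensen's inequality and eq.~(\ref{criterion}) give
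\begin{equation}
\frac{E[1_{\rm pin}\Pi_{s+\tau}\mid\text{past}]}{\Pi_s}=\frac{Q(\mathrm{pin})}{E_Q\exp\int\theta\,d\ell}\le e^{-(c_0-\epsilon)L}.
\label{step}
\end{equation}
We iterate over consecutive blocks, using $\Pi_s\ge1$ and $E\Pi_0\le h(0,0)e^{\nu\Lambda}$. As $\ln h(0,0)=o(\theta_0^{2/3}T)$ and $\epsilon$ is arbitrary,
\begin{equation}
F\ge[1-o(1)]\,c_0\int_0^T\theta^{2/3}ds-\nu\Lambda .
\label{lower}
\end{equation}

\subsection{Trial state in a uniform fluid}

Take an odd number $M$ of particles in $[-M/2,M/2]$ with reflecting ends. Let $\langle\cdot\rangle$ be the uniform average. Let $\Omega_a$ be the set where the median lies in $(-a/2,a/2)$, and $|\Omega_a|$ its probability. Write $\mathcal H$ for $-\frac12\nabla^2$ with killing on leaving $\Omega_a$. The survival probability
\[
S_M(s)=\langle1_{\Omega_a}\,e^{-s\mathcal H}1_{\Omega_a}\rangle/|\Omega_a|
\]
is log-convex by the spectral theorem, and $S_M(0)=1$.

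Letting $M\to\infty$ at $a=\nu$ and $s=\nu^2T$ shows that $S$ is log-convex in $T$. Thus $S(T)\ge S(L\nu^2)^{T/L\nu^2}$ for $T\ge L\nu^2$. By (b), $S(L\nu^2)\to E[1-R_L(Z)]_+$ as $\nu\to\infty$. By eq.~(\ref{small}), this limit exceeds $e^{-(\kappa+\epsilon)L}$ for large $L$. Hence
\begin{equation}
F\le[1+o(1)]\,\kappa T/\nu^2\qquad(\nu\to\infty,\ T/\nu^2\to\infty).
\label{flat}
\end{equation}

Next let $a\to\infty$ with $M\asymp a^4$. On $\Omega_a$ the median is asymptotically uniform, and $|\Omega_a|\asymp a/\sqrt M\asymp1/a$. Given the median, the particles on each side are independent and uniform. Those within a distance $a^{5/2}$ can be coupled to a unit Poisson process with failure probability $O(a^{7/2}/M)\to0$. During a time $La^4$, with probability tending to one, these particles miss the walls and all others miss the cavity. So $S_M(La^4)\to E[1-R_L(Z)]_+$ as well.

Let $f\propto e^{-La^4\mathcal H/2}1_{\Omega_a}$, with $\langle f^2\rangle=1$. Its energy $\langle f\mathcal Hf\rangle$ equals $-(\ln S_M)'(La^4)$, which by log-convexity is at most $-\ln S_M(La^4)/La^4$. We thus have a symmetric function that vanishes outside $\Omega_a$ and satisfies
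\begin{equation}
\tfrac12\langle|\nabla f|^2\rangle\le\frac{\kappa+\epsilon}{a^4},\qquad f^2\le\frac{C}{|\Omega_a|}\le Ca .
\label{trial}
\end{equation}
In the rest of this section, constants may depend on $\epsilon$ and on the parameter $\eta$ introduced next.

\subsection{Trial state in a cluster}

We describe a cluster by the Hopf--Cole pair familiar from macroscopic fluctuation theory \cite{kms}. In this subsection and the next, $h$ and $\hat h$ are positive solutions of
\[
-\partial_sh=\tfrac12h''+Vh,\qquad\partial_s\hat h=\tfrac12\hat h''+V\hat h,
\]
with $V\ge0$, $h(T,\cdot)\le1$ and $\hat h_0\equiv\hat h(0,\cdot)\le1$. The density $n=\nu h\hat h$ obeys $\partial_sn+(vn)'=0$, where $v=\frac12(\ln h-\ln\hat h)'$. Let $N=\int n\,dx$ and $n_0(s)=n(s,0)$. We need two choices, each with a fixed small $\eta>0$.

\emph{Moderate cluster}, for $z\to z_\infty\in(0,\infty)$. With a fixed positive H\"older continuous $w$, take
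\[
V=\frac{z_\infty w(s/T)}{\sqrt T}\,p_{\eta T}(x),\qquad h(T,x)=1,\qquad\hat h_0=e^{-\eta x^2/T}.
\]
Then $h$ and $\hat h$ are fixed functions of $s/T$ and $x/\sqrt T$. Since $V\le C/T$, the density $n(s,\cdot)$ lies between constant multiples of a centered Gaussian profile of variance $\asymp T$.

\emph{Dense cluster}, for $z\to\infty$. Define
\begin{equation}
ke^{3k^2/2}=z,\qquad\theta_0=\frac{k}{\sqrt T},\qquad n_*=\nu e^{k^2/2}=\Bigl(\frac{2\kappa}{\theta_0}\Bigr)^{1/3}.
\label{k}
\end{equation}
Here $k^2\simeq\frac23\ln z$, and $\theta_0\to0$ because $\nu\ge\nu_0$. With $\psi=[\cosh(\theta_0x/\eta)]^{-\eta}$, take
\[
h=e^{\theta_0^2(T-s)/2}\psi,\qquad\hat h=e^{\theta_0^2s/2}\psi,\qquad V=\frac{(1+\eta)\,\theta_0^2}{2\eta\cosh^2(\theta_0x/\eta)} .
\]
Then $n=n_*\psi^2$, $v=0$ and $\int V\,dx=(1+\eta)\theta_0$.

In both cases $n$ is even and decreases with $|x|$. For the moderate cluster, this holds because heat flow and multiplication by $e^{V\,ds}$ preserve these properties. Moreover,
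\begin{equation}
n_0\to\infty,\qquad n_0\le CT^{1/6},\qquad N\asymp n_0^4,\qquad\max V\asymp n_0^{-6}.
\label{scales}
\end{equation}

Split the Poisson system into independent parts with initial densities $\nu\hat h_0$ and $\nu(1-\hat h_0)$. Require the second part to avoid the closure of $I$. Require the first to have $M$ particles and a pinned median, where $M$ is the odd integer nearest to $N$. For these particles, define
\[
e^{U(s,\mathbf x)}=\frac{E_{s,\mathbf x}\bigl[1_{\text{median pinned on }[s,T]}\prod_ih(T,B_i(T))\bigr]}{\prod_ih(s,x_i)}\le1 .
\]
Let $\langle\cdot\rangle_s$ be the average with weight $\prod_i[n(s,x_i)/N]$. Equation (\ref{mecke}) and $N^M/M!\ge ce^N/\sqrt N$ give
\begin{align}
F&\le\Delta-\ln\langle e^U\rangle_0+O(\ln T),\label{split}\\
\Delta&=\nu\int(1-\hat h_0)\,P_x(B\text{ touches }I\text{ by time }T)\,dx+\nu\int\hat h_0\,dx-N .\nonumber
\end{align}

The map $\Phi_s(x)=(M/N)\int_0^xn(s,y)\,dy$ sends $\langle\cdot\rangle_s$ to the uniform average and satisfies $\partial_s\Phi+v\Phi'=0$. We set $f_s(\mathbf x)=f(\Phi_s(x_1),\dots,\Phi_s(x_M))$, using a width $a$ for which
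\begin{equation}
(1-3\epsilon)\,n_0(s)\le a\le(1-2\epsilon)\,n_0(s).
\label{width}
\end{equation}
Since $n/n_0\to1$ on $I$, the median stays away from the ends of $I$ on the support of $f_s$. There, with $\mathcal V=\sum_iV(s,x_i)$,
\[
\partial_sU=\mathcal V-\tfrac12\nabla^2U-\tfrac12|\nabla U|^2-\sum_i(\ln h)'(s,x_i)\,\partial_iU,\qquad U(T,\cdot)=0 .
\]
For fixed $M$ and $T$, the function $U$ is bounded on this region. By interior parabolic estimates, so are the derivatives displayed. Also, $v$ grows at most linearly in $x$. We may therefore differentiate along the flow of $v$ and integrate by parts:
\begin{align}
\frac{d}{ds}\langle f_s^2U\rangle_s&=\bigl\langle f_s^2\mathcal V+f_s\nabla f_s\cdot\nabla U-\tfrac12f_s^2|\nabla U|^2\bigr\rangle_s\label{identity}\\
&\le\bigl\langle f_s^2\mathcal V+\tfrac12|\nabla f_s|^2\bigr\rangle_s .\nonumber
\end{align}
This is a time-dependent form of the Donsker--Varadhan variational bound \cite{dv}.

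Because $\Phi_s'\le(M/N)n_0$, eq.~(\ref{trial}) bounds the gradient term by $[\kappa+O(\epsilon)]/n_0^2$. The Cauchy--Schwarz inequality and eq.~(\ref{scales}) give
\[
\Bigl|\langle f_s^2\mathcal V\rangle_s-\frac MN\int Vn\,dx\Bigr|\le\max f\,\sqrt M\,\max V=o(n_0^{-2}).
\]
Finally, Jensen's inequality gives $\ln\langle e^U\rangle_0\ge\langle f_0^2U\rangle_0-\ln\max f^2$. Integrating eq.~(\ref{identity}), inserting the result in eq.~(\ref{split}), and letting $\epsilon\to0$, we find
\begin{equation}
F\le\Delta+[1+o(1)]\int_0^Tds\left[\int Vn\,dx+\frac{\kappa}{n_0(s)^2}\right].
\label{upper}
\end{equation}
For the dense cluster the proof is complete, because $n_0$ is constant. For the moderate cluster, eq.~(\ref{width}) forces us to change $a$ a bounded number of times. We now show that these changes cost $o(T/n_0^2)$.

\subsection{Changing the trial state}

Choose the widths so that each two consecutive ones satisfy eq.~(\ref{width}) on a common time interval of length $\asymp T$, and so that these intervals are disjoint. Consider one such interval, and let $a$ be the larger width. Let $g$ be a normalized function of the median that is constant on $\Omega_a$ and falls linearly to zero at the boundary of $\Omega_{(1+\epsilon)a}$. Define $g_s$ in the same way as $f_s$. Then $\langle|\nabla g_s|^2\rangle_s\le C$, and on the support of $g_s$ the median $y$ obeys $|y|\le1/2-\epsilon/4$.

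On this support, $|U|\le CT$. To see this, keep the middle particle within $\epsilon/8$ of $y$, every lower particle below $y+\epsilon/8$, and every upper particle above $y-\epsilon/8$. This pins the median and has probability at least $e^{-CT}(c/\sqrt T)^M$. In addition, $\prod_ih\le C^M$ and $M\asymp T^{2/3}$.

Apply the equality in eq.~(\ref{identity}) to $g$, and use $g\nabla g\cdot\nabla U\le|\nabla g|^2+\frac14g^2|\nabla U|^2$. Integration over the interval gives $\int ds\,\langle g_s^2|\nabla U|^2\rangle_s\le CT$. Hence at some time $s$ in the interval,
\begin{equation}
E^*|\nabla U|^2\le C,
\label{goodtime}
\end{equation}
where $E^*$ is $\langle\cdot\rangle_s$ conditioned on $\Phi_s^{-1}(\Omega_a)$.

Under $E^*$, the median $y$ has a nearly uniform density on an interval shorter than $1$. Given $y$, the lower and upper particles are independent samples of $n$ restricted to half-lines. Each such law is a bounded perturbation of a Gaussian on a half-line, so their product has Poincar\'e constant $O(T)$ \cite{bgl}.

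To vary $y$, hold fixed the quantile of each particle within its half-line. For a lower particle at $x$,
\[
\frac{dx}{dy}=\frac{n(y)\int_{-\infty}^xn}{n(x)\int_{-\infty}^yn}\le C
\]
by the Gaussian tail bound, and likewise for an upper one. Thus $|\partial_yE^*[U|y]|^2\le CM\,E^*[\,|\nabla U|^2\,|\,y]$. Adding the conditional variance to the variance of the conditional mean, and using eq.~(\ref{goodtime}), we get
\[
\mathrm{Var}^*U\le C(T+M)\,E^*|\nabla U|^2\le CT .
\]
By eq.~(\ref{trial}), both trial laws have bounded densities relative to $E^*$. Switching between them at time $s$ therefore changes $\langle f_s^2U\rangle_s$ by $O(\sqrt T)$. This is negligible against $T/n_0^2\asymp T^{2/3}$, and eq.~(\ref{upper}) follows.

\section{Crossover density}

Consider any sequence with $T/\nu^2\to\infty$ and $\nu\ge\nu_0$. After passing to a subsequence, $z\to z_\infty\in[0,\infty]$.

\subsection{Finite $z_\infty$}

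In this case $\nu\to\infty$. Take $\theta_0=2\kappa/\nu^3=z/\sqrt T$ in eq.~(\ref{lower}). Expanding the exponential in the definition of $\Lambda$ gives $\Lambda=\theta_0T\int_0^1wA_w\,ds$, where
\[
A_w(s)=1+z\int_0^s\frac{w(r)A_w(r)}{\sqrt{2\pi(s-r)}}\,dr .
\]
Therefore, for every positive continuous $w$,
\begin{equation}
\liminf\frac{\nu^2F}{\kappa T}\ge\mathcal G[w]\equiv\int_0^1\bigl(3w^{2/3}-2wA_w\bigr)\,ds,
\label{dual}
\end{equation}
with $A_w$ evaluated at $z_\infty$. If $z_\infty=0$, the choice $w=1$ and eq.~(\ref{flat}) give $\nu^2F/\kappa T\to1=\Gamma(0)$.

For $z_\infty>0$, consider the map $w\mapsto[A_w(s)A_w(1-s)]^{-3}$ on continuous functions with $0\le w\le1$. It is continuous and preserves this set. Its image is relatively compact, because the $A_w$ are uniformly bounded and uniformly H\"older continuous of order $1/2$. Schauder's theorem gives a fixed point $w$. It is positive, H\"older continuous and symmetric about $s=1/2$, and $A=A_w$ solves eq.~(\ref{abel}).

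Use this $w$ for the moderate cluster, and let $\eta\to0$ after $T\to\infty$. Brownian local time is jointly continuous and has all exponential moments, so the smooth potential converges to the local-time field in the Feynman--Kac formulas. In this limit,
\[
\frac{n_0(sT)}{\nu}\to A(s)A(1-s)=w(s)^{-1/3},\qquad\frac{\nu^2\Delta}{\kappa T}\to-2\int_0^1wA\,ds .
\]
For the second limit, the first term of $\Delta$ is $O(\eta\nu\sqrt T)$, and the rest equals $-\nu\int\hat h_0\,[h(0,x)-1]\,dx$. The two terms in the brackets of eq.~(\ref{upper}) become $2\kappa w^{2/3}/\nu^2$ and $\kappa w^{2/3}/\nu^2$. The upper bound thus coincides with eq.~(\ref{dual}), and
\[
\nu^2F/\kappa T\to\mathcal G[w]=\Gamma(z_\infty).
\]

This also shows that every fixed point maximizes $\mathcal G$ among positive continuous functions. Since $\Lambda$ is convex in $w$, the functional $\mathcal G$ is strictly concave. The solution of eq.~(\ref{abel}) is therefore unique. The representation $\Gamma=\max\mathcal G$ shows that $\Gamma$ is positive and strictly decreasing, because $A_w$ increases with $z$.

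\subsection{Infinite $z_\infty$}

Take $w=1$ and the parameters of eq.~(\ref{k}). L\'evy's representation gives $\Lambda\le4e^{k^2/2}/\theta_0$, that is, $\nu\Lambda\le4\theta_0n_*T/k^2$. As $k\to\infty$, eq.~(\ref{lower}) gives
\[
F\ge[1-o(1)]\,c_0\theta_0^{2/3}T=[1-o(1)]\,\tfrac32\theta_0n_*T .
\]
For the dense cluster, $\Delta\le C\nu\sqrt T=o(\theta_0n_*T)$. The bracket in eq.~(\ref{upper}) is at most $(1+\eta)\theta_0n_*+\kappa/n_*^2=(\frac32+\eta)\theta_0n_*$. The bounds again coincide:
\begin{equation}
F\simeq\frac32\theta_0n_*T\simeq\frac{\kappa T}{\nu^2}\left(\frac{18\ln z}{z^2}\right)^{1/3}.
\label{dense}
\end{equation}

\subsection{The crossover}

Any $z>0$ can be held fixed while $T/\nu^2\to\infty$. Given a sequence $z_j$, we can therefore realize it with $T/\nu^2$ growing so fast that $\nu^2F/[\kappa T\,\Gamma(z_j)]\to1$. Applying the cases above to such sequences shows that $\Gamma$ is continuous on $[0,\infty)$ and has the large-$z$ form in eq.~(\ref{dense}). Equation (\ref{main}) now holds along a subsequence of every admissible sequence. This proves it, including the uniformity.

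One iteration of eq.~(\ref{abel}) gives the behavior at small $z$, so that
\begin{equation}
\Gamma(z)=1-\frac{8z}{3\sqrt{2\pi}}+O(z^2)\quad(z\to0),\qquad
\Gamma(z)\simeq\left(\frac{18\ln z}{z^2}\right)^{1/3}\quad(z\to\infty).
\end{equation}
Marking the crossover by $z=1$ and restoring units, we obtain
\begin{equation}
\frac{\phi_c}{1-\phi_c}=\left(\frac{8\kappa^2Dt}{\xi^8}\right)^{1/6},
\label{phic}
\end{equation}
in place of $\phi_c/(1-\phi_c)=e$. On the dense side, $z\ll1$, compressing the fluid brings no gain at leading order, and $F\simeq2\kappa Dt/\rho^2\xi^4$. On the dilute side it is cheaper to build a cluster.

Every fixed $\phi\in(0,1)$ eventually lies on the dilute side. For fixed $\phi$ and $\xi$, eq.~(\ref{dense}) reads
\begin{equation}
F\simeq\left(\frac{9\kappa D^2t^2\ln t}{\xi^4}\right)^{1/3}\qquad(t\to\infty).
\label{long}
\end{equation}
The lifetime thus has a stretched-exponential tail, and the leading coefficient does not depend on the density. In particular, it is the same on both sides of $e/(1+e)$.

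Equation (\ref{main}) also fixes the range of the FBM description. At fixed $\phi$, and for $1\le\xi\ll t^{1/4}$, the FBM value $\kappa T/\nu^2$ is asymptotically correct if and only if $\xi\gg t^{1/8}$.

\section{Connection with the car parking problem}

Reference \cite{frusawa} likened long-lived quasi-0D states to jammed configurations of parked cars. We can examine this picture by finding the density at the cavity. Fix $\phi$ and $\xi$, and use the constant field $\theta_0$ of eq.~(\ref{k}).

For fixed $|\gamma|<1$, insert a factor $e^{\gamma\theta_0\ell}$ in eq.~(\ref{step}), and choose $u^{-3}=(1-\gamma)\theta_0$. The ratio for one block becomes
\[
E_Q[1_{\rm pin}e^{\gamma\theta_0\ell}]\,/\,E_Qe^{\theta_0\ell}.
\]
For one particle, Kac's moment formula gives $E_Q\ell_i^j\le j!\,(Cu)^{j-1}E_Q\ell_i$. Since $\theta_0u\to0$, it follows that $\ln E_Qe^{q\gamma\theta_0\ell}\le[q\gamma+o(1)]\,\theta_0E_Q\ell$ for each fixed $q$.

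Apply H\"older's inequality with conjugate exponents $p$ and $q$ to the numerator, and Jensen's inequality to the denominator. For large $u$, the ratio is at most $[Q(\mathrm{pin})\exp(-u^{-3}E_Q\ell)]^{1/p}$. We use eq.~(\ref{criterion}), iterate, and let $p\downarrow1$. The last incomplete block is dominated by $\Pi_s$, because $\gamma<1$. Dividing by $S$ and using eq.~(\ref{dense}), we find for the local time $\ell_T$ on $[0,T]$
\[
\ln E[e^{\gamma\theta_0\ell_T}\mid\mathrm{pin}]\le\tfrac32\theta_0n_*T\,\bigl[1-(1-\gamma)^{2/3}+o(1)\bigr].
\]
The right side is $\theta_0n_*T[\gamma+O(\gamma^2)+o(1)]$. Chebyshev's inequality, with small $\gamma$ of either sign, then shows that
\begin{equation}
\frac{\ell_T}{T}\simeq n_*\simeq\left(\frac{12\kappa^2T}{\ln T}\right)^{1/6}
\end{equation}
in probability, conditionally on pinning.

The quantity $\ell_T/(T\xi)$ is the time-averaged number of HSs per unit free length at the cavity. The corresponding volume fraction, $n_*/(n_*+\xi)$, tends to one for every bulk density. The surroundings of a long-lived quasi-0D particle therefore pass the parking density $0.747\cdots$ and approach close packing.

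\section{Concluding remarks}

We have derived the free energy of self-generated pinning from the microscopic dynamics, without assuming a metastable state. The fixed threshold $e/(1+e)$ is replaced by the crossover law (\ref{main}) and the lifetime-dependent density (\ref{phic}). The stretched exponential (\ref{long}) arises as in trapping problems \cite{sausage}: the system pays for a rare environment in which survival is easier. Here that environment is a dense cluster, which must be maintained against diffusion.

The results concern the leading term of $F$ for large $T/\nu^2$ and equilibrium initial conditions. They do not exclude short-time or structural signatures near $\phi=0.73$. The only constant that we have not evaluated is $\lambda$, which belongs to FBM and is independent of the fluid.

\end{document}
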